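\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\sat}{\mathrm{sat}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

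\begin{document}
\title[Intersections of powers of linear primes]{Intersections of powers of linear prime ideals and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest class of ideals in a polynomial ring which contains the prime ideals generated by linear forms, is closed under products, and consists of intersections of powers of such primes. Its members are those intersections all of whose localizations have a linear resolution, and its monomial members are the polymatroidal ideals.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S$ be a polynomial ring over an infinite field. A {\em linear prime} is a non-zero ideal of $S$ generated by linear forms. Extending the terminology which Herzog and Vladoiu \cite{HV} introduced for monomial ideals, we say that an ideal is of {\em intersection type} if it is a finite intersection of powers of linear primes. These are the ideals of fat subspace arrangements, with embedded components allowed.

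A product of such ideals is usually not of intersection type, but there are two well-known exceptions. Conca and Herzog \cite{CH} proved that products of linear primes are of intersection type and have linear resolutions. They also proved that products of polymatroidal ideals have linear resolutions, and these products are of intersection type by \cite{HV}. Bruns and Conca \cite{BC} singled out this coincidence of linear resolutions and good primary decompositions, and examined it family by family. Further results in this direction are due to Conca and Tsakiris \cite{CT}, to Burity, Toh\u aneanu and Xie \cite{BTX}, and, in the language of wonderful varieties, to Eur, Fink and Larson \cite{EFL}. The ideals of intersection type treated in these papers are generated by products of linear forms and are controlled by a polymatroid. Here we determine the full extent of the phenomenon, and it turns out that neither feature is needed.

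In Section 1 we call an ideal $I$ of intersection type {\em locally linear} if $IS_\pp\cap S$ has a linear resolution for every linear prime $\pp$. The main result, Theorem~\ref{product}, states that the product of any two locally linear ideals $I$ and $J$ is locally linear, that its primary decomposition is obtained by adding exponents, and that all the modules $\Tor_q(I,J)$ have linear resolutions. Theorem~\ref{char} is the converse: a graded ideal is locally linear as soon as its products with all linear primes are of intersection type. Hence the locally linear ideals form the unique largest multiplicatively closed class of ideals of intersection type containing the linear primes. In particular, in every such class the linear resolutions are forced by the primary decompositions.

The proof uses no generators and no exchange property. We consider a module together with all its localizations along the arrangement, in the spirit of the local functors of Solomon and Terao \cite{ST}. If these are all linear, then the module has a filtration whose factors are ideals of intersection type on the strata. This controls the modules $\Tor_q(I,J)$ whatever their dimension. The local cohomology spectral sequence to which we apply this information is the one used by Eisenbud, Huneke and Ulrich \cite{EHU} under the hypothesis $\dim\Tor_1\leq 1$.

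Section 2 is devoted to classes of locally linear ideals. By Proposition~\ref{monomial} the monomial ones are exactly the polymatroidal ideals, as conjectured by Bandari and Herzog \cite{BaHe}. The class is stable under linear substitutions (Proposition~\ref{subst}), and every fat subspace arrangement becomes locally linear after suitable embedded components are added (Proposition~\ref{all}). As an application we obtain in Corollary~\ref{disjoint} the inequality $\reg I^k\leq k\reg I$ for disjoint unions of fat linear spaces of any dimensions. For points this is due to Chandler \cite{Ch} and to Geramita, Gimigliano and Pitteloud \cite{GGP}.

In Section 3 we show that Betti numbers of locally linear ideals are combinatorial invariants (Proposition~\ref{betti}). We also show that their multi-Rees algebras are normal and of fiber type, and have rational singularities in characteristic $0$ (Theorem~\ref{rees}). We do not know whether these algebras are Cohen--Macaulay in positive characteristic. Their equations need not be quadratic, and our method does not decide White's conjecture for polymatroidal ideals.

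\section{When is a product of intersection type?}

Let $K$ be an infinite field, $S=K[x_1,\ldots,x_n]$, and let $V$ be the space of linear forms of $S$. For a subspace $B\subset V$ we set $S_B=\Sym(B)\subset S$ and $\pp_B=BS$. For $A\subset B$ we identify $S_{B/A}$ with $S_B/AS_B$. The graded maximal ideal of the ring under consideration is always denoted by $\mm$. Modules are graded and finitely generated, $[M]_j$ is the component of $M$ of degree $j$, and $\wt M$ is the associated sheaf on projective space.

We say that $M$ is {\em $d$-linear} if $[M]_j=0$ for $j<d$ and $\reg M\leq d$. Thus $M$ is zero or has a $d$-linear resolution. By \cite{EG}, the inequality $\reg M\leq d$ means that $[H^p_\mm(M)]_j=0$ for all $p$ and all $j>d-p$. The conditions with $p\geq 2$ say that $\wt M$ is {\em $d$-regular}, that is, $H^i(\wt M(j))=0$ for $i\geq1$ and $j\geq d-i$. Let $J\neq0$ be a saturated ideal, possibly the unit ideal, in a polynomial ring of positive dimension. Then $H^0(\wt J(j))=[J]_j$ for $j\geq 0$. Hence for $e\geq 0$,
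\begin{equation}\label{trunc}
J_{\geq e}\text{ is $e$-linear}\iff \wt J\text{ is $e$-regular}\iff \reg J\leq e.
\end{equation}

Let $I=\bigcap_{i=1}^r\pp_{A_i}^{d_i}$ be of intersection type; we allow $I=S$. If $d$ is the initial degree of $I$, then
\begin{equation}\label{satur}
I=(I^{\sat})_{\geq d},
\end{equation}
because $I=I^{\sat}\cap\mm^k$ for some $k\leq d$. The {\em localization} of $I$ at a subspace $B$ is
\[
I(B)=\bigcap_{A_i\subset B}(A_iS_B)^{d_i}\subset S_B .
\]
We have $I(B)S=IS_{\pp_B}\cap S$, so $I(B)$ does not depend on the presentation. If $I$ is a monomial ideal and $B$ is spanned by variables, it is the monomial localization used in \cite{HV}. Let $w_I(B)$ be the initial degree of $I(B)$; this is the largest $k$ with $I\subset\pp_B^k$. We call $I$ {\em locally linear} if $I(B)$ is $w_I(B)$-linear for all subspaces $B\subset V$.

An {\em arrangement} is a finite set $\LL$ of subspaces of $V$ which contains $0$ and $V$ and is closed under sums. It is an arrangement {\em for $I$} if $I$ has a presentation with all $A_i\in\LL$. In this case $I(B)=I(C)S_B$, where $C$ is the largest element of $\LL$ contained in $B$. So local linearity needs to be checked only for $B\in\LL$. Any finitely many ideals of intersection type have a common arrangement.

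\begin{Theorem}\label{product}
Let $I$ and $J$ be locally linear ideals, generated in degrees $d$ and $e$, and let $\LL$ be an arrangement for both of them. Then the following hold:
\begin{enumerate}
\item[(a)] $IJ$ is locally linear. In particular it has a linear resolution. Moreover,
\[
IJ=\bigcap_{A\in\LL}\pp_A^{\,w_I(A)+w_J(A)};
\]
\item[(b)] $\Tor_q^S(I,J)$ is $(d+e+q)$-linear for all $q\geq0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{char}
For a graded ideal $I\neq0$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $I$ is locally linear;
\item[(ii)] $IJ$ is of intersection type for every locally linear ideal $J$;
\item[(iii)] $I\pp$ is of intersection type for every linear prime $\pp$.
\end{enumerate}
In particular, every class of ideals of intersection type which contains the linear primes and is closed under products consists of locally linear ideals.
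\end{Theorem}

The proofs occupy the rest of this section.

\medskip
\noindent
{\em Weights.} Fix an arrangement $\LL$. A {\em weight} is an order preserving map $w\colon\LL\to\ZZ$. If $w(0)=0$ we set
\[
I_w(B)=\bigcap_{C\in\LL,\ C\subset B}(CS_B)^{w(C)}\qquad (B\in\LL),
\]
where the $0$th power of any ideal is the unit ideal. The weight $w$ is called {\em linear} if $w(0)=0$ and $I_w(B)$ is $w(B)$-linear for all $B\in\LL$.

Suppose that $\LL$ is an arrangement for $I$. For $C\subset B$ we have $I(B)\subset I(C)S_B\subset (CS_B)^{w_I(C)}$, and also $w_I(A_i)\geq d_i$. Hence $w_I$ is a weight and $I(B)=I_{w_I}(B)$ for all $B\in\LL$. Therefore $I$ is locally linear if and only if $w_I$ is linear. Conversely, if $w$ is linear, then $I_w(V)$ is a locally linear ideal with localizations $I_w(B)$ and weight $w$.

\medskip
\noindent
{\em Diagrams of modules.} For $B\in\LL$ and a prime $\qq$ of $S_B$, let $C(\qq)$ be the largest element of $\LL$ contained in $\qq$. Let $\II\subset\LL$ be a poset ideal. A {\em diagram} $M$ on $\II$ consists of $S_B$-modules $M_B$ for $B\in\II$ and degree preserving $S_B$-linear maps
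\[
\varphi_{BC}\colon M_B\longrightarrow M_C\otimes_{S_C}S_B\qquad (C\subset B).
\]
We require that $\varphi_{BB}$ is the identity, that the maps are compatible with composition, and that
\begin{equation}\label{local}
\varphi_{B,C(\qq)}\text{ becomes an isomorphism at }\qq,\text{ for every prime }\qq\text{ of }S_B.
\end{equation}
It follows that $\varphi_{BC}$ becomes an isomorphism at $\qq$ whenever $C(\qq)\subset C\subset B$. The extensions $S_C\subset S_B$ are flat. Hence kernels, images and cokernels of morphisms of diagrams, taken componentwise, are diagrams. For the same reason, if $M$ and $N$ are diagrams, then the modules $\Tor_q^{S_B}(M_B,N_B)$ form a diagram $\Tor_q(M,N)$.

For $B\neq0$ the sheaf $\wt M_B$ on $\Proj S_B$ is determined by the restriction of $M$ to $\LL_{<B}=\{C\in\LL\colon C\subsetneq B\}$. Indeed, the open sets $U_C=\{\qq\colon C(\qq)\subset C\}$ with $C\in\LL_{<B}$ cover $\Proj S_B$, and $U_C\cap U_{C'}=U_{C\wedge C'}$, where $\wedge$ is the meet in $\LL$. For any diagram $M$ on $\LL_{<B}$, the maps $\varphi$ glue the sheaves associated with $M_C\otimes S_B$ on the sets $U_C$. This defines an exact functor from diagrams on $\LL_{<B}$ to coherent sheaves on $\Proj S_B$. By \eqref{local} its value is $\wt M_B$ whenever $M$ is also defined at $B$.

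Given a weight $w$ and $A\in\LL$, we define the {\em standard diagram} $\Delta^A_w$. We set $\Delta^A_{w,B}=0$ if $A\not\subset B$, and
\[
\Delta^A_{w,B}=\Bigl(\,\bigcap_{C\in\LL,\ A\subset C\subset B}(CS_{B/A})^{w(C)-w(A)}\Bigr)(-w(A))\ \subset\ S_{B/A}(-w(A))
\]
if $A\subset B$. The maps $\varphi_{BC}$ are the inclusions if $A\subset C$, and zero otherwise. Condition \eqref{local} holds because the terms with $C\not\subset\qq$ disappear at $\qq$, and because both sides vanish at $\qq$ if $A\not\subset\qq$. Note that $\Delta^A_{w,A}=K(-w(A))$ and $\Delta^A_{w+q}=\Delta^A_w(-q)$ for $q\in\ZZ$. If $w(0)=0$, then $\Delta^0_{w,B}=I_w(B)$.

For $A\subsetneq B$, the module $\Delta^A_{w,B}$ is the part of degree $\geq w(B)$ of its saturation in $S_{B/A}(-w(A))$. By \eqref{trunc} it is therefore $w(B)$-linear if and only if its sheaf is $w(B)$-regular.

A diagram $M$ on $\II$ is {\em pure of weight $w$} if $M_B$ is $w(B)$-linear for all $B\in\II$. We say that $w$ is {\em admissible} on $\II$ if all $\Delta^A_w$ with $A\in\II$ are pure of weight $w$ on $\II$. For example, the zero weight is admissible, since $S_{B/A}$ is a $0$-linear $S_B$-module.

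\begin{Lemma}\label{filtration}
Let $w$ be admissible on $\II$, and let $M$ be a diagram on $\II$ which is pure of weight $w$. Let $A$ be minimal with $M_A\neq0$. Then $M_A\cong K(-w(A))^\beta$ for some $\beta>0$, and the maps $\varphi_{BA}$ induce an exact sequence
\[
0\longrightarrow N\longrightarrow M\longrightarrow(\Delta^A_w)^\beta\longrightarrow0,
\]
where $N$ is pure of weight $w$ and $N_A=0$. Consequently $M$ has a finite filtration whose factors are standard diagrams $\Delta^C_w$ with $M_C\neq0$.
\end{Lemma}

\begin{proof}
The last assertion follows from the first by iteration. We argue by induction on $|\II|$. By \eqref{local} and the minimality of $A$, the module $M_A$ has finite length. Being $w(A)$-linear, it is concentrated in degree $w(A)$, so $M_A\cong K(-w(A))^\beta$. Set
\[
F_B=M_A\otimes_{S_A}S_B=S_{B/A}(-w(A))^\beta\quad\text{if }A\subset B,
\]
and $F_B=0$ otherwise. The maps $\varphi_{BA}$ define a morphism $M\to F$. Let $N$ be its kernel and $Q$ its image. We must show for each $B\in\II$ that $N_B$ is $w(B)$-linear and that $Q_B=(\Delta^A_{w,B})^\beta$. This is clear if $A\not\subset B$ or $A=B$, so let $A\subsetneq B$.

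The induction hypothesis applies to $\LL_{<B}$. On this poset ideal, $Q=(\Delta^A_w)^\beta$, and $N$ is pure and hence filtered by standard diagrams. Passing to sheaves, we see that $Q_B$ and $(\Delta^A_{w,B})^\beta$ define the same subsheaf of $\wt F_B$. We also see that $\wt N_B$ is filtered by sheaves $\wt\Delta^C_{w,B}$. These are $w(B)$-regular because $w$ is admissible, and so $\wt N_B$ is $w(B)$-regular.

Since $Q_B\subset F_B$ and $A\neq B$, we have $H^0_\mm(Q_B)=0$. Therefore $H^p_\mm(N_B)$ embeds into $H^p_\mm(M_B)$ for $p=0,1$, and we conclude that $\reg N_B\leq w(B)$. As $N_B\subset M_B$, the module $N_B$ is $w(B)$-linear. It follows that $\reg Q_B\leq w(B)$ as well.

Finally, $Q_B$ lives in degrees $\geq w(B)$ and lies in the saturation of $(\Delta^A_{w,B})^\beta$. So it is a submodule of $(\Delta^A_{w,B})^\beta$ of finite colength. The quotient lives in degrees $\geq w(B)$ and embeds into $H^1_\mm(Q_B)$, which vanishes in these degrees. Hence the quotient is zero.
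\end{proof}

\begin{Lemma}\label{spectral}
Let $M$ be a $d$-linear and $N$ an $e$-linear $S$-module. Set $D=d+e$ and $T_q=\Tor_q^S(M,N)$. Call a triple $(p,q,j)$ {\em critical} if $j>D+q-p$.
\begin{enumerate}
\item[(a)] If $[H^p_\mm(T_q)]_j=0$ for all critical triples with $p\geq2$, then $T_q$ is $(D+q)$-linear for all $q$.
\item[(b)] If $[H^p_\mm(T_q)]_j=0$ for all critical triples with $p>p_0$, then $[H^{p_0}_\mm(T_0)]_j=0$ for $j>D-p_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G$ be the tensor product of the minimal free resolutions of $M$ and $N$. Then $G_i$ is generated in degree $D+i$. In particular $T_q=H_q(G)$ lives in degrees $\geq D+q$.

Consider the tensor product of $G$ with the \v Cech complex on $x_1,\ldots,x_n$. Its total cohomology in cohomological degree $k$ is a subquotient of $H^n_\mm(G_{n-k})$, so it vanishes in degrees $j>D-k$. The other spectral sequence of this double complex has the terms $H^p_\mm(T_q)$ on its second page, in total degree $p-q$. Its differential $d_r$, for $r\geq2$, goes from position $(p,q)$ to position $(p+r,q+r-1)$. Thus all critical terms vanish on the limit page, and the differentials map critical terms to critical terms.

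A term with $p\leq1$ or $q=0$ receives no differential. Hence such a critical term is already zero on the second page, provided that all critical terms with first index at least $p+2$ are zero. This proves (a) and (b).
\end{proof}

The next theorem is the heart of the matter.

\begin{Theorem}\label{purity}
Let $u$ be a linear weight and $v$ an admissible weight on $\LL$, and set $w=u+v$.
\begin{enumerate}
\item[(a)] The weight $w$ is admissible on $\LL$.
\item[(b)] If $M$ and $N$ are diagrams on $\LL$ which are pure of weights $u$ and $v$, then $\Tor_q(M,N)$ is pure of weight $w+q$ for all $q\geq 0$.
\end{enumerate}
In particular, taking $v=0$, every linear weight is admissible.
\end{Theorem}

\begin{proof}
We use induction on $|\LL|$, the case $V=0$ being trivial. For $B\in\LL$ with $B\neq V$, the induction hypothesis applies to the arrangement $\{C\in\LL\colon C\subset B\}$ in $B$. Hence $w$ is admissible on $\LL_{<V}$, and (b) holds on $\LL_{<V}$. It remains to treat the components at $V$. Set $D=w(V)$.

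(a) We show by descending induction on $A$ that $\Delta^A_{w,V}$ is $D$-linear. This is clear for $A=V$. Let $A\neq V$. It suffices to show that $\mathcal D=\wt\Delta^A_{w,V}$ is $D$-regular.

The diagrams $\Delta^0_u$ and $\Delta^A_v$ are pure of weights $u$ and $v$. Hence $T_q=\Tor_q(\Delta^0_u,\Delta^A_v)$ is pure of weight $w+q$ on $\LL_{<V}$. We have $(T_q)_C=0$ unless $A\subset C$, and
\[
(T_0)_A=I_u(A)\otimes_{S_A}K(-v(A))\neq0.
\]
Let $\mathcal T_q$ be the sheaf associated with $(T_q)_V$. Lemma~\ref{filtration}, applied on $\LL_{<V}$, yields exact sequences
\begin{equation}\label{sheaves}
0\longrightarrow\mathcal E_q\longrightarrow\mathcal T_q\longrightarrow\mathcal D(-q)^{\beta_q}\longrightarrow0
\end{equation}
with $\beta_q\geq0$ and $\beta_0>0$. Here $\mathcal E_q$ is filtered by sheaves $\wt\Delta^C_{w,V}(-q)$ with $A\subsetneq C$. By the descending induction, $\mathcal E_q$ is $(D+q)$-regular.

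Suppose that $\mathcal D$ is not $D$-regular. Choose $i\geq1$ maximal such that $H^i(\mathcal D(j))\neq0$ for some $j\geq D-i$, and fix such a $j$. By \eqref{sheaves} and the choice of $i$,
\[
H^{i'}(\mathcal T_q(j'))=0\quad\text{for all } q\geq 0,\ i'>i\text{ and }j'\geq D+q-i'.
\]
This is the hypothesis of Lemma~\ref{spectral}(b) for the modules $\Delta^0_{u,V}$ and $\Delta^A_{v,V}$, with $p_0=i+1$. Therefore $H^i(\mathcal T_0(j))=0$. Since also $H^{i+1}(\mathcal E_0(j))=0$, the sequence \eqref{sheaves} for $q=0$ gives $H^i(\mathcal D(j))^{\beta_0}=0$. This is a contradiction.

(b) On $\LL_{<V}$ the diagram $\Tor_q(M,N)$ is pure of weight $w+q$. By Lemma~\ref{filtration}, the sheaf associated with $\Tor_q^S(M_V,N_V)$ is filtered by sheaves $\wt\Delta^C_{w,V}(-q)$. By (a) it is $(D+q)$-regular. Now Lemma~\ref{spectral}(a) shows that $\Tor_q^S(M_V,N_V)$ is $(D+q)$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
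The weights $u=w_I$ and $v=w_J$ are linear, hence admissible. By Theorem~\ref{purity}, the weight $w=u+v$ is admissible and the diagrams $T_q=\Tor_q(\Delta^0_u,\Delta^0_v)$ are pure of weight $w+q$. Their components at $V$ are the modules $\Tor_q^S(I,J)$, and this proves (b).

We have $(T_0)_0=K$, and the map $\varphi_{V0}$ of $T_0$ is the multiplication map $I\otimes_SJ\to S$. By Lemma~\ref{filtration} with $A=0$, its image $IJ$ equals $\Delta^0_{w,V}=I_w(V)$. Since $w$ is admissible and $w(0)=0$, it is linear. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(i)$\Rightarrow$(ii) follows from Theorem~\ref{product}. (ii)$\Rightarrow$(iii) holds because linear primes are locally linear.

(iii)$\Rightarrow$(i): Let $x\neq0$ be a linear form, and write $xI=\bigcap_i\pp_{A_i}^{d_i}$. Then $I=\bigcap_i(\pp_{A_i}^{d_i}:x)$, and each of these colon ideals is $\pp_{A_i}^{d_i}$ or $\pp_{A_i}^{d_i-1}$. So $I$ is of intersection type.

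For $0\neq A\subset B$ we have $I(B)\cdot AS_B=(I\pp_A)(B)$. Indeed, both sides generate the same ideal in $S_{\pp_B}$, and every graded ideal of $S_B$ is contracted from $S_{\pp_B}$. Hence $I(B)$ satisfies (iii) in $S_B$. It is therefore enough to prove that (iii) implies that $I$ has a linear resolution.

We may assume that $I$ has initial degree $d\geq1$. As in the criterion of Bayer and Stillman \cite{BS}, we use general linear forms. Since $K$ is infinite, there is a basis $y_1,\ldots,y_n$ of $V$ such that, with $R_c=S/(I,y_1,\ldots,y_c)$, all the modules $L_c=0:_{R_{c-1}}y_c$ have finite length. Let $\pp=(y_1,\ldots,y_c)$. The long exact sequences of Koszul homology show that
\[
H_1(y_1,\ldots,y_c;S/I)=\Tor_1^S(S/I,S/\pp)=(I\cap\pp)/I\pp
\]
has finite length and maps onto $L_c(-1)$. In particular $I\cap\pp\subset(I\pp)^{\sat}$.

By (iii) and \eqref{satur} we have $I\pp=((I\pp)^{\sat})_{\geq d+1}$. Thus $(I\cap\pp)/I\pp$ vanishes in degrees $>d$, and $L_c$ vanishes in degrees $\geq d$. Since $L_c$ contains the socle of $R_{c-1}$, the module $H^0_\mm(R_{c-1})$ also vanishes in degrees $\geq d$. By \cite[Proposition 1.2]{CH}, $\reg R_{c-1}$ is the maximum of $\reg R_c$ and the top degree of $H^0_\mm(R_{c-1})$. As $R_n=K$, we obtain $\reg S/I\leq d-1$, as desired.
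\end{proof}

\begin{Example}
It is not enough to require linear resolutions at the associated primes, as in the notion of strong intersection type of \cite{HV}. The ideal $I=(x,y)\cap(x,z)\subset K[x,y,z]$ satisfies this weaker condition. But $yz$ lies in $(I\mm)^{\sat}$ and not in $I\mm$, so $I\mm$ violates \eqref{satur}.

Nor does it help to require in addition that $I$ itself has a linear resolution. In characteristic $\neq2$, the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane has both properties. Its square is not of intersection type, see \cite[Example 1.2]{HV}.
\end{Example}

\section{Classes of locally linear ideals}

\noindent
{\em Monomial ideals.} The equivalence of (ii) and (iii) below is \cite[Conjecture 2.9]{BaHe}; special cases were settled in \cite{BaHe} and \cite{MN}. The proof is elementary, given the results of \cite{HV}.

\begin{Proposition}\label{monomial}
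For a monomial ideal $I\neq0$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $I$ is locally linear;
\item[(ii)] all monomial localizations of $I$ have a linear resolution;
\item[(iii)] $I$ is polymatroidal.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii) is clear. (iii)$\Rightarrow$(ii) is known: monomial localizations of polymatroidal ideals are polymatroidal \cite[Corollary 3.2]{HRV}, and polymatroidal ideals have linear resolutions \cite{CH}.

Assume (ii). Then the socle of the quotient by any monomial localization lies below the initial degree of that localization. By \cite[Theorem 1.1]{HV}, this implies that $I$ is an intersection of powers of monomial primes. So the coordinate subspaces form an arrangement for $I$, and (i) follows.

To deduce (iii), identify coordinate subspaces with subsets of $[n]$. Write $w=w_I$, and $a(F)=\sum_{i\in F}a_i$ for $a\in\NN^n$. Let $F,G\subset[n]$. A minimal generator of $I(F\cap G)$ is the image of a minimal generator of $I(F\cup G)$, and this in turn is the image of a minimal generator $x^a$ of $I$. Both localizations are generated in a single degree. Hence
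\[
w(F)+w(G)\leq a(F)+a(G)=a(F\cap G)+a(F\cup G)=w(F\cap G)+w(F\cup G).
\]
With $d=w([n])$, the function $\rho(F)=d-w([n]\setminus F)$ is therefore nondecreasing and submodular, and $\rho(\emptyset)=0$. The ideal $I=\bigcap_F\pp_F^{w(F)}$ is generated in degree $d$. So its generators are the $x^a$ with $a([n])=d$ and $a(F)\leq\rho(F)$ for all $F$. These vectors $a$ are the bases of the discrete polymatroid with rank function $\rho$, see \cite[Chapter 12]{HH}.
\end{proof}

For monomial ideals, Theorem~\ref{product}(a) thus says that products of polymatroidal ideals are polymatroidal, as shown in \cite{CH}. Part (b) adds that their tensor products and all their higher Tor modules have linear resolutions.

\medskip
\noindent
{\em Linear substitutions.} Local linearity survives arbitrary substitutions of linear forms for the variables.

\begin{Proposition}\label{subst}
Let $\psi\colon S\to S'$ be a degree preserving homomorphism of polynomial rings over $K$, and let $I\subset S$ be locally linear. Then $\psi(I)S'$ is zero or locally linear.
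\end{Proposition}

\begin{proof}
Adjoining variables preserves local linearity, so we may assume that $S'=S_{V/A}$. Choose an arrangement $\LL$ for $I$ containing $A$, and set $w=w_I$. If $\psi(I)\neq0$, then $w(A)=0$.

By Theorem~\ref{purity} with $v=0$, the diagram $\Tor_0(\Delta^0_w,\Delta^A_0)$ is pure of weight $w$. Its components vanish unless they lie over $A$, its component at $A$ is $K$, and its component at $V$ is $I\otimes_SS'$. Lemma~\ref{filtration} gives $\psi(I)=\Delta^A_{w,V}$. This is the ideal of the weight $C/A\mapsto w(C)$ on the arrangement $\{C/A\colon A\subset C\in\LL\}$. That weight is linear because $w$ is admissible.
\end{proof}

For example, the ideal generated by all $a$-fold products of a list of linear forms is the image of a squarefree Veronese ideal. So it is of intersection type and has a linear resolution, which recovers the theorem of \cite{BTX}. For images of general polymatroidal ideals, compare \cite[Theorem A]{EFL}.

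\medskip
\noindent
{\em Fat subspace arrangements.} All locally linear ideals can be constructed recursively.

\begin{Proposition}\label{all}
A map $w\colon\LL\to\NN$ with $w(0)=0$ is a linear weight if and only if
\[
w(B)\geq\reg\Bigl(\,\bigcap_{C\in\LL_{<B}}(CS_B)^{w(C)}\Bigr)\quad\text{for all }B\in\LL,\ B\neq0.
\]
\end{Proposition}

\begin{proof}
The ideal in parentheses is saturated, and its truncation at degree $w(B)$ is $I_w(B)$. Its regularity is at least $w(C)$ for each $C\in\LL_{<B}$, so the inequalities force $w$ to be order preserving. Now apply \eqref{trunc}.
\end{proof}

Thus the multiplicities of the isolated components can be prescribed at will. One then only has to choose large enough multiplicities along their intersections.

\begin{Example}
Let $I$ be the ideal of ten points in $\PP^2$ which do not lie on a cubic and of which no three are collinear. Then $I$ has initial degree and regularity $4$, so it is locally linear. Four lines contain at most eight of the points, so $I$ contains no product of four linear forms. Hence $I$ does not arise from a monomial ideal by a linear substitution.
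\end{Example}

If the subspaces are disjoint in projective space, then only the component at $\mm$ has to be added. This leads to a statement in which local linearity no longer appears.

\begin{Corollary}\label{disjoint}
Let $\pp_1,\ldots,\pp_s$ be the ideals of pairwise disjoint non-empty proper linear subspaces of $\PP^{n-1}$. For $a\in\NN^s$ set $J_a=\bigcap_i\pp_i^{a_i}$. Let $a^1,\ldots,a^k\in\NN^s$ and $r=\sum_j\reg J_{a^j}$. Then
\[
\reg(J_{a^1}\cdots J_{a^k})\leq r,
\]
and $J_{a^1}\cdots J_{a^k}$ agrees with $J_{a^1+\cdots+a^k}$ in all degrees $\geq r$. In particular, $\reg J_a^k\leq k\reg J_a$.
\end{Corollary}

\begin{proof}
The spaces of linear forms in the $\pp_i$, together with $0$ and $V$, form an arrangement. By Proposition~\ref{all}, the truncation of $J_{a^j}$ at its regularity is locally linear. By Theorem~\ref{product}, the product of these truncations is $(J_{a^1+\cdots+a^k})_{\geq r}$, and it is $r$-linear. This product is contained in $J_{a^1}\cdots J_{a^k}$, which is contained in $J_{a^1+\cdots+a^k}$. Hence $(J_{a^1}\cdots J_{a^k})_{\geq r}=(J_{a^1+\cdots+a^k})_{\geq r}$, and both assertions follow.
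\end{proof}

For points the regularity bound is contained in \cite{Ch}, \cite{GGP} and \cite{CH}; see also \cite{Si} for products of ideal sheaves.

\section{Some properties of locally linear ideals}

Derksen \cite{D} showed that the Betti numbers of a product of linear primes depend only on the dimensions of the sums of the factors. The analogous statement holds for our whole class.

\begin{Proposition}\label{betti}
Let $I$ be locally linear and $\LL$ an arrangement for $I$. Then the graded Betti numbers of $I$ and the set $\{B\in\LL\colon\pp_B\in\Ass(S/I)\}$ depend only on the poset $\LL$ and the functions $\dim$ and $w_I$ on it.
\end{Proposition}

\begin{proof}
Let $\mu$ be the M\"obius function of $\LL$, and let $P$ denote the Hilbert polynomial. For a diagram $M$ on $\LL$ set
\[
\Phi(M)=\sum_{B\in\LL}\mu(B,V)\,P(M_B\otimes_{S_B}S).
\]
We claim that $\Phi(M)=0$. We use induction on the number of $B\in\LL$ which contain some $C$ with $M_C\neq0$.

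Let $A$ be minimal with $M_A\neq0$, so that $M_A$ has finite length. Define a diagram $F$ by $F_B=M_A\otimes_{S_A}S_B$ if $A\subset B$, and $F_B=0$ otherwise. Then
\[
\Phi(F)=P(M_A\otimes S)\sum_{B\supset A}\mu(B,V)=0,
\]
because the sum vanishes if $A\neq V$ and the polynomial vanishes if $A=V$. The induction hypothesis applies to the kernel and the cokernel of the natural map $M\to F$. Since $\Phi$ is additive, the claim follows.

Applied to $M_B=I(B)$, the claim expresses $P(I)$ through the Hilbert series of the ideals $I(B)$ with $B\neq V$. As $I$ is $w_I(V)$-linear, its Hilbert function is zero below degree $w_I(V)$ and equals $P(I)$ from there on. This Hilbert function determines the Betti numbers of $I$. The first assertion follows by induction on $|\LL|$. The second follows from it, since $\pp_B\in\Ass(S/I)$ if and only if $S_B/I(B)$ has projective dimension $\dim B$.
\end{proof}

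Let $I_1,\ldots,I_t$ be ideals, each generated in a single degree, and write $I^a=I_1^{a_1}\cdots I_t^{a_t}$ for $a\in\NN^t$. Their multi-Rees algebra is $\RR=\bigoplus_aI^a$. It is of {\em fiber type} if its defining ideal is generated by the relations of the symmetric algebra of $I_1\oplus\cdots\oplus I_t$ together with the relations of the fiber ring $\RR/\mm\RR$. For a single polymatroidal ideal this property was proved in \cite{HHV}, and for several it was suggested in \cite[Section 5]{BC}.

\begin{Theorem}\label{rees}
Let $I_1,\ldots,I_t$ be locally linear ideals. Then the following hold:
\begin{enumerate}
\item[(a)] $\RR$ is normal;
\item[(b)] $\RR$ is of fiber type;
\item[(c)] if $K$ has characteristic $0$, then $\RR$ has rational singularities, and so it is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\LL$ be a common arrangement, and set $w_i=w_{I_i}$ and $w_a=\sum_ia_iw_i$. By Theorem~\ref{product}, $I^a$ is the locally linear ideal of weight $w_a$.

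(a) Powers of linear primes are integrally closed, and hence so are all the ideals $I^a$. This implies that $\RR$ is normal.

(b) By repeated use of Theorem~\ref{purity}, the diagram $\bigotimes_i(\Delta^0_{w_i})^{\otimes a_i}$ is pure of the admissible weight $w_a$. By Lemma~\ref{filtration} with $A=0$, the kernel of the multiplication map
\[
I_1^{\otimes a_1}\otimes\cdots\otimes I_t^{\otimes a_t}\longrightarrow I^a
\]
is $w_a(V)$-linear. This kernel maps onto the kernel of $\bigotimes_i\Sym^{a_i}(I_i)\to I^a$. So the latter is generated in degree $w_a(V)$. Its elements of this degree are $K$-linear relations among products of generators of the $I_i$, that is, relations of the fiber ring.

(c) Let $\pi\colon X\to\Spec S$ be the wonderful model of $\LL$. It is obtained by blowing up the strict transforms of the subspaces defined by $\pp_A$, for $0\neq A\in\LL$, in order of decreasing $\dim A$. It is smooth by \cite{DP}. Let $E_A$ be the divisor corresponding to $A$, and set $L_w=\OO_X(-\sum_{A\neq0}w(A)E_A)$. We claim that for a linear weight $w$ with ideal $I=I_w(V)$,
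\begin{equation}\label{vanish}
I\OO_X=L_w,\qquad H^0(X,L_w)=I,\qquad H^i(X,L_w)=0\quad(i>0).
\end{equation}

We use induction on $|\LL|$, the case $V=0$ being trivial. For $C\neq V$, over the open set $\{\qq\colon C(\qq)\subset C\}$ of $\Spec S$, the model $X$ is obtained by flat base change from the model of $\{B\in\LL\colon B\subset C\}$. So away from the origin, $I$ generates $L_w$, the direct image of $L_w$ is given by $I$, and the higher direct images vanish.

The blow-up $Y$ of the origin is the total space of $\OO(-1)$ over $\PP=\Proj S$. The remaining centers are pulled back from $\PP$. Hence $X=\overline X\times_\PP Y$ for a blow-up $\overline\pi\colon\overline X\to\PP$. With $d=w(V)$, the sheaf $L_w(dE_V)$ is the pullback of a sheaf $\overline L$ on $\overline X$, defined by the same formula as $L_w$ with the term $A=V$ omitted. The punctured affine space is faithfully flat over $\PP$. Therefore $\wt I\OO_{\overline X}=\overline L$ and $R\overline\pi_*\overline L=\wt I$. Since $I$ is generated in degree $d$, this gives $I\OO_X=L_w$. Moreover,
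\[
H^i(X,L_w)=\bigoplus_{j\geq d}H^i(\PP,\wt I(j)).
\]
As $I$ is $d$-linear, \eqref{vanish} follows.

Now let $Z=\Spec_X\bigoplus_aL_{w_a}$. This is a vector bundle over $X$, hence smooth. By \eqref{vanish} we have $H^0(Z,\OO_Z)=\RR$ and $H^i(Z,\OO_Z)=0$ for $i>0$, and $Z$ is a closed subscheme of $X\times_{\Spec S}\Spec\RR$. Thus $Z\to\Spec\RR$ is proper, and it is an isomorphism over the generic point of $\Spec S$. Hence $\RR$ has rational singularities. In characteristic $0$ these are Cohen--Macaulay, see \cite[Theorem 5.10]{KM}.
\end{proof}

\begin{Remark}
The ideal of six general points in $\PP^2$ is locally linear and is generated by four cubics. Its fiber ring is the coordinate ring of a cubic surface. So Rees algebras of locally linear ideals need not be defined by quadrics. In particular, Theorem~\ref{product} cannot be derived from the criterion of \cite{BC} that a Koszul multi-Rees algebra forces linear products.
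\end{Remark}

\end{document}
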